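\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\Mull}{\mathsf M}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Closed formulas for the Mullineux involution]{The Mullineux involution, multisegment duality, and Greene's theorem at roots of unity}
\author{Claude}
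\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give closed formulas for the Mullineux involution on $e$-regular partitions and for the Zelevinsky involution on aperiodic multisegments, for every $e\geq2$. The first $s$ rows of the Mullineux image of $\lambda$ contain as many boxes as can be covered by $s$ disjoint paths in an explicit digraph on the boxes of $\lambda$. We also prove a min--max formula which extends the theorem of Knight and Zelevinsky to roots of unity. Both results rest on a greedy labeling of boxes that we call the \emph{peeling tableau}. We apply them to compare Mullineux involutions for different $e$, and to the Mullineux involution for Ariki--Koike algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tensoring a simple module for the symmetric group with the sign representation gives another simple module. In characteristic zero this transposes the labeling partition. In positive characteristic, and for Hecke algebras at a root of unity of order $e$, the effect on labels is much harder to see. Two involutions record it:
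\begin{itemize}
\item The \emph{Mullineux involution} $\Mull_e$ on $e$-regular partitions (\S\ref{sec:mull}). It was introduced by Mullineux \cite{Mul}, and shown to describe the sign twist by Kleshchev and Ford--Kleshchev \cite{Kle,FK}. See \cite{Bru} for Hecke algebras.
\item The \emph{duality} $\sharp$ on aperiodic multisegments (\S\ref{sec:sharp}), studied by Leclerc--Thibon--Vasserot \cite{LTV}. It plays the same role for affine Hecke algebras of type $A$, and agrees with Zelevinsky's involution up to a reflection of segments.
\end{itemize}

Away from roots of unity, multisegment duality is computed by the algorithm of M\oe glin--Waldspurger \cite{MW}, and Knight--Zelevinsky \cite{KZ} found a closed formula for it. At roots of unity there are many algorithms. They strip rims \cite{Mul,Xu}, follow paths in a crystal \cite{Kle,LTV,JL2}, or compose odd reflections \cite{BK}, crystal isomorphisms \cite{JL1} or regularizations \cite{Fay}. Each reaches the answer through a sequence of intermediate objects. To our knowledge no closed formula has been available for either involution, and in particular no analogue of the Knight--Zelevinsky theorem.

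Our main results (Theorems~\ref{thmB} and \ref{thmC} and Corollary~\ref{corD}) supply such formulas. For partitions the answer has the form of Greene's theorem on increasing subsequences \cite{Gre}. Draw an arrow from a box $u$ of $\lambda$ to a box $v$ when $v$ has at least as many boxes to its left as $u$, at most as many to its right, and residue one less. Then
\[
\Mull_e(\lambda)_1+\dots+\Mull_e(\lambda)_s=\text{the largest number of boxes covered by $s$ disjoint paths.}
\]

Our peeling tableau is modeled on work of Allen, Isaac, Moscariello, Muth, Uwase and Walton \cite{AIMMUW}. They consider the involution exchanging the two Lusztig data of an affine Mirkovi\'c--Vilonen polytope of type ${\tt A}_1^{(1)}$, which is defined by an existence and uniqueness theorem. They make it explicit with their \emph{spar tableau}. A greedy operator strips boxes from a partition repeatedly, each box records the step at which it is stripped, and the involution is read off from this record \cite[\S2.1, \S8.3, Theorem~B]{AIMMUW}. We give a similar description of $\sharp$ in every type ${\tt A}^{(1)}_{e-1}$, and then use the resulting tableau to count paths. There are two steps:
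\begin{itemize}
\item We define a greedy operator $\partial$ on multisegments and show that $\sharp$ can be read off from its tableau (Theorem~\ref{thmA}). For partitions this recovers Xu's algorithm \cite{Xu}. The proof passes to the image of a generic commuting operator. Irving--Ko\v sir--Mastnak \cite{IKM} used that device for commuting nilpotent matrices, where the greedy operator is the one of Burge \cite{Bur} and is the same as in \cite{AIMMUW}. Greedy matchings of segments also appear in \cite{LM}.
\item We show that the tableau bounds the rank of a product of \emph{unrelated} operators (Lemma~\ref{lem:product}), and that $\partial$ commutes with passing to a cover of $\Z/e\Z$ (Lemma~\ref{lem:cover}). These facts replace Poljak's theorem \cite{Pol} on powers of generic matrices, on which \cite{KZ} relies. That theorem needs independent matrix entries, and at a root of unity the entries repeat. The translation between flows and cuts in \S\ref{sec:proofB} follows \cite{KZ}.
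\end{itemize}

In \S\ref{sec:apps} we draw some consequences:
\begin{itemize}
\item If $e$ divides $e'$, then $\Mull_e(\lambda)$ dominates $\Mull_{e'}(\lambda)$ (\S\ref{sec:compare}).
\item The duality $\sharp$ is piecewise linear in the multiplicities of segments (\S\ref{sec:pl}).
\item The same formulas compute the Mullineux involution for Ariki--Koike algebras in every level (\S\ref{sec:higher}).
\end{itemize}

\subsection{Further directions}
Theorem~\ref{thmB} expresses $\sharp$ by minima of linear forms, so one may ask for a birational involution of which it is the tropicalization. One may also ask for a direct combinatorial construction of the optimal paths in Theorem~\ref{thmC}.

\subsection{Structure of the paper}
Sections~\ref{sec:comb}--\ref{sec:formulas} contain the definitions and the statements of the lettered theorems. The linear algebra is set up in \S\ref{sec:pairs}, and the theorems are proved in \S\ref{sec:proofs}. Applications follow in \S\ref{sec:apps}.

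\section{Multisegment combinatorics}\label{sec:comb}

Fix an integer $e\geq2$, and write $I=\Z/e\Z$ and $\N=\Z_{\geq0}$. For $h\in I$ and $l\geq1$, the \emph{segment} $[h;l)$ is a row of $l$ boxes with \emph{residues} $h,h+1,\dots,h+l-1$ from left to right. Its \emph{head} is $h$ and its \emph{tail} is $h+l-1$. A \emph{multisegment} $\m$ is a finite multiset of segments. We draw its segments in separate rows, so that repeated segments have distinct boxes. We write
\begin{itemize}
\item $\res(u)$ for the residue of a box $u$;
\item $d_c(\m)$ for the number of boxes of residue $c$ in $\m$;
\item $\pos(u)=(\alpha,\beta)\in\N^2$ for the \emph{position} of $u$, where $\alpha$ and $\beta$ count the boxes to the left and to the right of $u$ in its segment.
\end{itemize}
We order positions by
\[
(\alpha,\beta)\preceq(\alpha',\beta')\iff\alpha\leq\alpha'\text{ and }\beta\geq\beta'.
\]
A multisegment is \emph{aperiodic} if for every $l$ there is some $h\in I$ such that $[h;l)$ does not occur in it. A partition $\lambda$ is \emph{$e$-regular} if no $e$ of its nonzero parts are equal. In that case its rows form the aperiodic multisegment
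\[
\m_\lambda=\sum_{r:\,\lambda_r>0}[1-r;\lambda_r).
\]

\subsection{The box digraph}
The digraph $\Gamma(\m)$ has the boxes of $\m$ as vertices, and an arrow $u\to v$ whenever
\[
\pos(u)\preceq\pos(v)\qquad\text{and}\qquad\res(v)=\res(u)-1.
\]
Along a directed cycle the position is constant and every residue occurs. Hence $\Gamma(\m)$ is acyclic when $\m$ is aperiodic. Paths are always directed, and a single box counts as a path.

\subsection{Peeling tableaux}\label{sec:peel}
Given any multisegment $\m$, we define a multisegment $\partial\m$ as follows. Take two copies of $\m$, and call their segments \emph{sources} and \emph{targets}. Let $k$ run downward from the largest length in $\m$ to $1$. For each $h\in I$, form as many pairs as possible, each consisting of
\begin{itemize}
\item an unpaired source of length at least $k$ with head $h$, and
\item an unpaired target of length at least $k$ with tail $h+k-2$.
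\end{itemize}
Cut each newly paired source down to its first $k$ boxes. At the end, delete the unpaired sources. The remaining sources form $\partial\m$.

The result does not depend on the choices made. Indeed, let $a_k(h)$ and $b_k(h)$ be the numbers of segments of length at least $k$ in $\m$ with head $h$ and with tail $h$, respectively. Then the multiplicity $n_k(h)$ of $[h;k)$ in $\partial\m$ is determined by
\begin{equation}\label{eq:rec}
n_k(h)=\min\Big\{a_k(h)-\sum_{l>k}n_l(h),\ \ b_k(h+k-2)-\sum_{l>k}n_l(h+k-l)\Big\}.
\end{equation}

A \emph{peeling tableau} of $\m$ gives the label $j$ to each box deleted in passing from $\partial^{j-1}\m$ to $\partial^j\m$. By Theorem~\ref{thmA} below, every box of an aperiodic multisegment receives a label.

\begin{example}\label{ex:main}
Let $e=3$ and $\lambda=(3,2,1)$. The residues and a peeling tableau are
\[
\begin{array}{ccc}0&1&2\\2&0\\1\end{array}
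\qquad\qquad\text{and}\qquad\qquad
\begin{array}{ccc}5&3&1\\4&2\\1\end{array}
\]
In the first application of $\partial$, nothing is paired at $k=3$. At $k=2$ the first two rows are paired with each other in both roles. The third row stays unpaired, and so $\partial\m_\lambda=\m_{(2,2)}$.
\end{example}

\section{The two involutions}

\subsection{Multisegment duality}\label{sec:sharp}
Let $\m$ be aperiodic and $i\in I$. Write a letter $R$ for each segment with tail $i$, and a letter $A$ for each segment with tail $i-1$. List the letters by weakly decreasing length of their segments, with $A$ before $R$ in case of a tie. Repeatedly cancel adjacent pairs $AR$. Then $\tilde e_i\m$ is obtained by deleting the last box of the segment corresponding to the last surviving $R$. If no $R$ survives, we set $\tilde e_i\m=0$.

With these operators the aperiodic multisegments form the crystal $\mathcal B(\infty)$ of type ${\tt A}^{(1)}_{e-1}$ \cite{LTV}. The diagram automorphism $i\mapsto-i$ therefore induces an involution $\sharp$, characterized by
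\[
\varnothing^\sharp=\varnothing,\qquad(\tilde e_i\m)^\sharp=\tilde e_{-i}(\m^\sharp).
\]
It describes the sign twist of simple modules for affine Hecke algebras at a primitive complex $e$th root of unity. Zelevinsky's involution is $\sharp$ followed by the reflection $[h;l)\mapsto[1-h-l;l)$; see \cite{LTV}.

\subsection{The Mullineux involution}\label{sec:mull}
For an $e$-regular partition $\lambda$, list the addable ($A$) and removable ($R$) boxes of residue $i$ from top to bottom, and cancel pairs $AR$ as above. Removing the last surviving $R$ gives $\tilde e_i\lambda$. By \cite{Kle,FK}, the Mullineux involution is characterized by $\Mull_e(\varnothing)=\varnothing$ and $\Mull_e(\tilde e_i\lambda)=\tilde e_{-i}\Mull_e(\lambda)$. The next lemma is known \cite{LTV}, and we include a proof to fix conventions.

\begin{lemma}\label{lem:rows}
For every $e$-regular partition $\lambda$ we have $(\m_\lambda)^\sharp=\m_{\Mull_e(\lambda)}$.
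\end{lemma}

\begin{proof}
There are fewer than $e$ rows of any given length, and their tails decrease by one from each row to the next. So each length contributes at most one $R$ and at most one $A$ to the word of $\m_\lambda$. If it contributes both, the two letters cancel. In that case the $R$ row lies directly above the $A$ row, so the former has no removable box and the latter has no addable box. The other letters are exactly the removable and addable boxes of residue $i$, apart from a possible addable box below the last row, which cancels nothing.

Thus $\tilde e_i\m_\lambda=\m_{\tilde e_i\lambda}$. The claim follows by induction on $|\lambda|$, since $\tilde e_{-i}$ is injective where it is nonzero.
\end{proof}

\section{Closed formulas}\label{sec:formulas}

Let $\m$ be aperiodic. For $c\in I$ and $j\in\N$, set
\[
r_{c,j}(\m)=\#\{\text{boxes of $\m^\sharp$ with residue $-c$ and at least $j$ boxes to their right}\}.
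\]
These numbers determine $\m^\sharp$, since the multiplicity of $[-c;l)$ in $\m^\sharp$ is
\begin{equation}\label{eq:mult}
r_{c,l-1}(\m)-r_{c,l}(\m)-r_{c+1,l}(\m)+r_{c+1,l+1}(\m).
\end{equation}

\subsection{Reading $\sharp$ from the peeling tableau}
The following is proved in \S\ref{sec:proofA}.

\begin{mainthm}\label{thmA}
Let $\m$ be aperiodic. Then $\partial\m$ is aperiodic, and $(\partial\m)^\sharp$ is obtained from $\m^\sharp$ by deleting the last box of every segment. Consequently
\[
r_{c,j}(\m)=d_c(\partial^j\m),
\]
which is the number of boxes of residue $c$ with label greater than $j$ in a peeling tableau of $\m$.
\end{mainthm}

\subsection{A min--max formula}
A \emph{$(c,j)$-walk} is a sequence $u_0\to u_1\to\dots\to u_j$ in $\Gamma(\m)$ with $\res(u_0)=c$. Two such walks $(u_i)$ and $(u_i')$ are \emph{separated} if $u_i\neq u_i'$ for every $i$. The following is proved in \S\ref{sec:proofB}.

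\begin{mainthm}\label{thmB}
Let $\m$ be aperiodic, $c\in I$ and $j\in\N$. Then
\[
r_{c,j}(\m)=\min_\tau\ \#\big\{u\in\m\ \big|\ \res(u)+\tau(\pos(u))\equiv c\pmod e\big\},
\]
where $\tau$ runs over the order-preserving maps $(\N^2,\preceq)\to\{0,1,\dots,j\}$. This number is also the largest size of a family of pairwise separated $(c,j)$-walks.
\end{mainthm}

\subsection{A Greene-type theorem}
The following is proved in \S\ref{sec:proofC}.

\begin{mainthm}\label{thmC}
Let $\m$ be aperiodic and $s\geq1$. The total length of the $s$ longest segments of $\m^\sharp$ is the largest number of boxes covered by at most $s$ disjoint paths in $\Gamma(\m)$.
\end{mainthm}

Combining Theorems~\ref{thmB} and \ref{thmC} with Lemma~\ref{lem:rows} gives:

\begin{maincor}\label{corD}
Let $\lambda$ be an $e$-regular partition and $\mu=\Mull_e(\lambda)$.
\begin{enumerate}
\item For $s\geq1$, the sum $\mu_1+\dots+\mu_s$ is the largest number of boxes of $\lambda$ covered by at most $s$ disjoint paths in $\Gamma(\m_\lambda)$.
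\item For $j\geq0$, the number of boxes of $\mu$ outside its first $j$ columns is
\[
\sum_{c\in I}\ \min_\tau\ \#\big\{(a,b)\in\lambda\ \big|\ b-a+\tau(b-1,\lambda_a-b)\equiv c\pmod e\big\}.
\]
Here $(a,b)$ is the box in row $a$ and column $b$, and $\tau$ is as in Theorem~\ref{thmB}.
\end{enumerate}
\end{maincor}

\begin{example}
Continue with $e=3$ and $\lambda=(3,2,1)$. A longest path is
\[
(1,1)\to(2,1)\to(3,1)\to(2,2)\to(1,3),
\]
and it misses only the box $(1,2)$. Thus $\Mull_3(\lambda)=(5,1)$. The column lengths $(2,1,1,1,1)$ of this partition are the multiplicities of the labels in Example~\ref{ex:main}.

For $c=0$ and $j=2$, take $\tau(\alpha,0)=\min(\alpha,2)$, and $\tau(\alpha,\beta)=0$ for $\beta>0$. Only the box $(1,1)$ is counted in Theorem~\ref{thmB}. The first three boxes of the path form a $(0,2)$-walk, so $r_{0,2}(\m_\lambda)=1$.
\end{example}

\section{Commuting pairs}\label{sec:pairs}

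\subsection{Types}
All vector spaces are complex, finite dimensional and $I$-graded. A nilpotent endomorphism of degree $\pm1$ has a homogeneous Jordan basis, and we record its Jordan strings by a multisegment, called its \emph{type}. For an endomorphism $T$ of degree $1$, a string with degrees $h,h+1,\dots,h+l-1$ is recorded as $[h;l)$. For an endomorphism $x$ of degree $-1$, a string with degrees $c,c-1,\dots,c-l+1$ is recorded as $[-c;l)$.

We use the following geometric description of $\sharp$.

\begin{theorem}[{\cite[\S15]{Lus}, \cite{LTV}}]\label{thm:ltv}
Let $\m$ be aperiodic, and let $V$ be a graded space with $\dim V_c=d_c(\m)$ for all $c$. Consider the variety of commuting pairs $(T,x)$ of endomorphisms of $V$ of degrees $1$ and $-1$. The set of pairs with $T$ of type $\m$ and the set of pairs with $x$ of type $\m^\sharp$ have the same closure.
\end{theorem}

Each of these two sets is a vector bundle over an orbit of the group of graded automorphisms of $V$. Each is therefore irreducible and open in the common closure.

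For any multisegment $\m$, let $V(\m)$ be the graded $\C[T]$-module with the boxes of $\m$ as a basis, graded by residue. The operator $T$ moves a box one step to the right and kills the last box of each segment. Let $C(\m)$ be the space of endomorphisms of $V(\m)$ of degree $-1$ which commute with $T$. If $\m$ is aperiodic, then Theorem~\ref{thm:ltv} shows that a generic $x\in C(\m)$ has type $\m^\sharp$. Hence
\begin{equation}\label{eq:rank}
r_{c,j}(\m)=\rk\big(x^j|_{V(\m)_c}\big)\qquad\text{for generic }x\in C(\m).
\end{equation}

We say that an endomorphism $X$ of $V(\m)$ is \emph{supported on $\Gamma(\m)$} if, for every box $u$, the vector $Xu$ lies in the span of the boxes $v$ with $u\to v$.

\begin{lemma}\label{lem:support}
For every arrow $u\to v$ of $\Gamma(\m)$ there is an element $\varphi_{u,v}\in C(\m)$ which sends $u$ to $v$ and kills every segment not containing $u$. Every element of $C(\m)$ is supported on $\Gamma(\m)$.
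\end{lemma}

\begin{proof}
Let $\pos(u)=(\alpha,\beta)$ and $\pos(v)=(\alpha',\beta')$. Send the first box of the segment of $u$ to the box $\alpha$ steps to the left of $v$, which exists because $\alpha\leq\alpha'$. This box is killed by $T^{\alpha+\beta+1}$ because $\beta'\leq\beta$, so the assignment extends to the required map.

Conversely, let $x\in C(\m)$. If $w$ is the first box of a segment of length $l$, then $xw$ is killed by $T^l$. So $xw$ is a combination of boxes $w'$ with $w\to w'$. Applying powers of $T$ gives the same statement for the other boxes of the segment.
\end{proof}

\subsection{Generic images}
The next lemma explains the definition of $\partial$.

\begin{lemma}\label{lem:image}
Let $\m$ be any multisegment. For all $x$ in a dense open subset of $C(\m)$, there is an isomorphism of graded $\C[T]$-modules $V(\m)/\ker x\cong V(\partial\m)$.
\end{lemma}

\begin{proof}
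We first compute the image of a generic degree-preserving homomorphism $f\colon V\to V'$ between two direct sums of segment modules. The image of a nonzero homomorphism between segments is a segment which is a quotient of the first and a submodule of the second. If $\Hom(V,V')\neq0$, choose summands $\Delta$ of $V$ and $\Delta'$ of $V'$ for which such a common segment $E$ has the largest possible length $k$.

Every $f$ is killed by $T^k$, so we may replace $V$ by $V/T^kV$ and $V'$ by $\ker(T^k|_{V'})$. This changes neither the homomorphisms between summands nor their images, and it turns both $\Delta$ and $\Delta'$ into $E$. Write
\[
f=\begin{pmatrix}f_{11}&f_{12}\\f_{21}&f_{22}\end{pmatrix}\colon E\oplus V_1\longrightarrow E\oplus V_1'.
\]
On a dense open set $f_{11}$ is invertible, and there
\[
\operatorname{im}f\cong E\oplus\operatorname{im}\big(f_{22}-f_{21}f_{11}^{-1}f_{12}\big).
\]
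The map $f\mapsto f_{22}-f_{21}f_{11}^{-1}f_{12}$ is a morphism from this open set onto $\Hom(V_1,V_1')$. By induction on the number of summands, the generic image is therefore found greedily: record a longest common segment, discard the two summands used, and repeat.

Now take $V=V(\m)$, and let $V'$ be $V(\m)$ with all degrees raised by one, so that $\Hom(V,V')=C(\m)$. The segment $[h;k)$ is a quotient of a summand of $V$ exactly when that summand has head $h$ and length at least $k$. It is a submodule of a summand of $V'$ exactly when the corresponding segment of $\m$ has tail $h+k-2$ and length at least $k$. So the procedure of \S\ref{sec:peel} is one way of making the greedy choices.
\end{proof}

\subsection{Products of unrelated operators}

\begin{lemma}\label{lem:product}
Let $\m$ be any multisegment, and let $x_1,\dots,x_j\in C(\m)$. Then for every $c\in I$,
\[
\rk\big(x_j\cdots x_1|_{V(\m)_c}\big)\leq d_c(\partial^j\m).
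\]
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. The rank is largest for a generic tuple, so we may assume that each $x_i$ lies in the open set of Lemma~\ref{lem:image}. Then $x_i=\iota_i\pi_i$, where $\pi_i\colon V(\m)\to V(\partial\m)$ and $\iota_i\colon V(\partial\m)\to V(\m)$ commute with $T$ and have degrees $0$ and $-1$. We have
\[
x_j\cdots x_1=\iota_j\,(\pi_j\iota_{j-1})\cdots(\pi_2\iota_1)\,\pi_1 .
\]
The $j-1$ factors in parentheses lie in $C(\partial\m)$, and $\pi_1$ maps $V(\m)_c$ into $V(\partial\m)_c$. By the induction hypothesis the rank is at most $d_c(\partial^{j-1}\partial\m)$.
\end{proof}

\subsection{Covers}
Let $N\geq1$. All of the definitions above make sense with $Ne$ in place of $e$. Given $\m$, let $\widetilde\m$ be the multisegment over $\Z/Ne\Z$ in which $[\tilde h;l)$ has the same multiplicity as $[\tilde h\bmod e;l)$ has in $\m$.

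\begin{lemma}\label{lem:cover}
Let $\tilde c\in\Z/Ne\Z$ reduce to $c\in I$.
\begin{enumerate}
\item There is a position-preserving bijection between the boxes of residue $c$ in $\m$ and the boxes of residue $\tilde c$ in $\widetilde\m$.
\item We have $\partial\widetilde\m=\widetilde{\partial\m}$. Hence $d_{\tilde c}(\partial^j\widetilde\m)=d_c(\partial^j\m)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of boxes of residue $c$ and position $(\alpha,\beta)$ in $\m$ is the multiplicity of $[c-\alpha;\alpha+\beta+1)$, and likewise for $\widetilde\m$. This gives (1). The functions $a_k$ and $b_k$ of $\widetilde\m$ are the pullbacks of those of $\m$. By \eqref{eq:rec} and downward induction on $k$, the same holds for the functions $n_k$. This gives the first claim of (2), and the second then follows from (1).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

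\subsection{Proof of Theorem~\ref{thmA}}\label{sec:proofA}
Let $V$ be the graded space underlying $V(\m)$, and let $G$ be its group of graded automorphisms. Let $U$ be the set of commuting pairs $(T,x)$ such that $T$ has type $\m$, the operator $x$ has type $\m^\sharp$, and $T$ induces an endomorphism of type $\partial\m$ on $V/\ker x$. This set is $G$-stable. By Lemma~\ref{lem:image} and Theorem~\ref{thm:ltv}, it contains a dense open subset of the common closure in that theorem.

We now exchange the roles of the two operators. Fix $x$ of type $\m^\sharp$, and let $D$ be the space of endomorphisms of degree $1$ commuting with $x$. The pairs whose second entry has type $\m^\sharp$ form a $G$-homogeneous vector bundle with fiber $D$. It follows that $(T,x)\in U$ for all $T$ in a dense subset of $D$.

Put $W=V/\ker x$. The induced operator $\bar x$ on $W$ has type $\n$, where $\n$ is obtained from $\m^\sharp$ by deleting the last box of every segment. The segments of length $l$ in $\n$ have the same heads as those of length $l+1$ in $\m^\sharp$, so $\n$ is aperiodic. Let $\bar D$ be the space of endomorphisms of $W$ of degree $1$ commuting with $\bar x$.

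We claim that the natural map $D\to\bar D$ is onto. Let $\bar T\in\bar D$. For each Jordan string of $x$, with first vector $v$ and length $l$, choose a lift $w\in V$ of $\bar T\bar v$ which is homogeneous of degree $\deg v+1$. Since $\bar x^{l-1}\bar v=0$, we have $x^{l-1}w\in\ker x$, and so $x^lw=0$. The assignments $v\mapsto w$ therefore extend to an element of $D$ which lifts $\bar T$. This proves the claim.

Consequently the elements of type $\partial\m$ are dense in $\bar D$. On the other hand, Theorem~\ref{thm:ltv} applied to $\n^\sharp$ shows that the elements of type $\n^\sharp$ contain a dense open subset of $\bar D$. Thus $\partial\m=\n^\sharp$. In particular $\partial\m$ is aperiodic and $(\partial\m)^\sharp=\n$.

Iterating, we find that $(\partial^j\m)^\sharp$ consists of the boxes of $\m^\sharp$ having at least $j$ boxes to their right. Since $\sharp$ negates the multiset of residues, we obtain
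\[
d_c(\partial^j\m)=d_{-c}\big((\partial^j\m)^\sharp\big)=r_{c,j}(\m).
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thmB}}\label{sec:proofB}
Write $V=V(\m)$ and $r=r_{c,j}(\m)$. For an order-preserving map $\tau\colon\N^2\to\{0,\dots,j\}$, let $S_\tau$ be the set of boxes counted in the theorem. Put $g=\min_\tau|S_\tau|$, and let $f$ be the largest size of a family of pairwise separated $(c,j)$-walks. We prove $r\leq g\leq f\leq r$ in three claims.

\medskip
\noindent\emph{Claim I. If $X$ is supported on $\Gamma(\m)$, then $\rk(X^j|_{V_c})\leq g$. In particular $r\leq g$.}

Fix $\tau$. The matrix entries of $X^j|_{V_c}$ are weighted sums over $(c,j)$-walks. For each walk $(u_i)$, the map $i\mapsto\tau(\pos(u_i))$ is a weakly increasing map from $\{0,\dots,j\}$ to itself, so it has a fixed point. Let $i$ be the least one. Since $\res(u_i)=c-i$, the box $u_i$ lies in $S_\tau$.

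Group the walks according to this box $u$. The box determines the index, because $i=\tau(\pos(u))$. Membership in a group depends only on $u_0,\dots,u_i$, so the walks in the group of $u$ contribute an operator with image in $\C\cdot X^{j-i}u$. Hence $X^j|_{V_c}$ is a sum of $|S_\tau|$ operators of rank at most one. The last assertion follows from \eqref{eq:rank} and Lemma~\ref{lem:support}.

\medskip
\noindent\emph{Claim II. We have $g\leq f$.}

Form the layered digraph with vertices $(i,u)$, where $0\leq i\leq j$ and $\res(u)=c-i$, and with an arrow $(i,u)\to(i+1,v)$ whenever $u\to v$. Separated walks are vertex-disjoint paths from layer $0$ to layer $j$. By Menger's theorem, some set $K$ of $f$ vertices meets every path from layer $0$ to layer $j$.

Put $A_0=\N^2$. For $0\leq i\leq j$, let $A_{i+1}$ be the upper set of $(\N^2,\preceq)$ generated by
\[
\{\pos(u)\mid\res(u)=c-i,\ \ \pos(u)\in A_i,\ \ (i,u)\notin K\}.
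\]
Each $A_i$ is an upper set, so $A_0\supseteq A_1\supseteq\dots\supseteq A_{j+1}$. An element of $A_{j+1}$ could be traced back to a path from layer $0$ to layer $j$ avoiding $K$. Hence $A_{j+1}=\varnothing$, and
\[
\tau(z)=\max\{i\mid z\in A_i\}
\]
defines an order-preserving map to $\{0,\dots,j\}$. Let $u\in S_\tau$ and $i=\tau(\pos(u))$. Then $\res(u)=c-i$ and $\pos(u)\in A_i\setminus A_{i+1}$, which forces $(i,u)\in K$. Thus $|S_\tau|\leq|K|=f$.

\medskip
\noindent\emph{Claim III. We have $f\leq r$.}

Choose $N$ so that $Ne$ is at least the length of every segment of $\m$, and choose a lift $\tilde c\in\Z/Ne\Z$ of $c$. Apply Lemma~\ref{lem:cover}(1) to the residues $\tilde c,\tilde c-1,\dots,\tilde c-j$. Since positions are preserved, a family of $f$ pairwise separated $(c,j)$-walks lifts to pairwise separated $(\tilde c,j)$-walks
\[
u_0^p\to u_1^p\to\dots\to u_j^p\qquad(1\leq p\leq f)
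\]
in $\Gamma(\widetilde\m)$. For $1\leq i\leq j$, set
\[
x_i=\sum_{p=1}^f\varphi_{u_{i-1}^p,\,u_i^p}\ \in C(\widetilde\m).
\]
By the choice of $N$, no segment of $\widetilde\m$ contains two boxes of the same residue. The boxes $u_{i-1}^1,\dots,u_{i-1}^f$ therefore lie in different segments, and so $x_iu_{i-1}^p=u_i^p$ for all $p$. It follows that $x_j\cdots x_1$ sends each $u_0^p$ to $u_j^p$. It thus has rank at least $f$ on $V(\widetilde\m)_{\tilde c}$. Lemma~\ref{lem:product}, Lemma~\ref{lem:cover}(2) and Theorem~\ref{thmA} now give
\[
f\leq d_{\tilde c}(\partial^j\widetilde\m)=d_c(\partial^j\m)=r.
\]
This proves the claim and the theorem. \qed

\subsection{Proof of Theorem~\ref{thmC}}\label{sec:proofC}
We use the following theorem of Gansner, which was also found by Saks.

\begin{theorem}[\cite{Gan,Saks}]\label{thm:gansner}
Let $\Gamma$ be a finite acyclic digraph. Let $X$ be a matrix with algebraically independent entries at the arrows of $\Gamma$ and zeros elsewhere. Then the sum of the sizes of the $s$ largest Jordan blocks of $X$ is the largest number of vertices covered by at most $s$ disjoint paths in $\Gamma$.
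\end{theorem}

Take such a matrix $X$ for the acyclic digraph $\Gamma(\m)$. It is nilpotent and of degree $-1$. By Lemma~\ref{lem:support}, every element of $C(\m)$ is a specialization of $X$. So \eqref{eq:rank} gives
\[
\rk\big(X^j|_{V(\m)_c}\big)\geq r_{c,j}(\m).
\]
The reverse inequality holds by Claim~I of \S\ref{sec:proofB} and Theorem~\ref{thmB}. Summing over $c$, we see that the rank of $X^j$ is the number of boxes of $\m^\sharp$ with at least $j$ boxes to their right. Hence the Jordan block sizes of $X$ are the lengths of the segments of $\m^\sharp$, and Theorem~\ref{thm:gansner} completes the proof. \qed

\section{Applications}\label{sec:apps}

\subsection{Comparing quantum characteristics}\label{sec:compare}
We write $\trianglerighteq$ for the dominance order and $\lambda'$ for the conjugate of $\lambda$.

\begin{proposition}
Suppose that $e$ divides $e'$ and that $\lambda$ is $e$-regular. Then
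\[
\Mull_e(\lambda)\trianglerighteq\Mull_{e'}(\lambda)\trianglerighteq\lambda'.
\]
\end{proposition}

\begin{proof}
The partition $\lambda$ is also $e'$-regular. Every arrow of the box digraph for $e'$ is an arrow of the box digraph for $e$. In both digraphs the columns of $\lambda$, read downward, are disjoint paths. Now apply Corollary~\ref{corD}(1).
\end{proof}

\subsection{Piecewise linearity}\label{sec:pl}
We write $\m+\n$ for the union of two multisegments, and $k\m$ for the union of $k$ copies of $\m$.

\begin{proposition}
On aperiodic multisegments whose segments have bounded length, $r_{c,j}$ is the minimum of finitely many linear forms in the multiplicities of the segments, with coefficients in $\N$. In particular $(k\m)^\sharp=k\,\m^\sharp$ for all $k\geq1$, and
\[
r_{c,j}(\m+\n)\geq r_{c,j}(\m)+r_{c,j}(\n)
\]
whenever $\m+\n$ is aperiodic.
\end{proposition}

\begin{proof}
For fixed $\tau$, the count in Theorem~\ref{thmB} is additive over segments. It depends only on the values of $\tau$ at the finitely many positions which can occur. This proves the first statement and the inequality. It also shows that $r_{c,j}(k\m)=k\,r_{c,j}(\m)$, so $(k\m)^\sharp=k\,\m^\sharp$ by \eqref{eq:mult}.
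\end{proof}

\begin{remark}
Given a multisegment with integer residues, take $e$ so large that no residues are identified during the computation. Theorem~\ref{thmB} then becomes the formula of \cite{KZ}, up to a change of coordinates.
\end{remark}

\subsection{Higher levels}\label{sec:higher}
Fix integers $s_1\leq\dots\leq s_\ell<s_1+e$. The simple modules of the Ariki--Koike algebra with this multicharge are labeled by FLOTW multipartitions $\boldsymbol\lambda=(\lambda^{(1)},\dots,\lambda^{(\ell)})$. By \cite{AJL}, the map
\[
\boldsymbol\lambda\longmapsto\m_{\boldsymbol\lambda}=\sum_{t,r:\,\lambda_r^{(t)}>0}[s_t+1-r;\lambda_r^{(t)})
\]
is an injection into the aperiodic multisegments which commutes with the operators $\tilde e_i$. The generalized Mullineux map \cite{JL1} sends $\boldsymbol\lambda$ to the FLOTW multipartition $\boldsymbol\mu$ of multicharge $(-s_\ell,\dots,-s_1)$ whose path from the empty multipartition has the negated residues.

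\begin{proposition}
We have $\m_{\boldsymbol\mu}=(\m_{\boldsymbol\lambda})^\sharp$. Hence the rows of $\boldsymbol\mu$ and their residues, which determine $\boldsymbol\mu$, are given by Theorem~\ref{thmB} and \eqref{eq:mult}. The total length of the $s$ longest rows of $\boldsymbol\mu$ is the largest number of boxes covered by at most $s$ disjoint paths in $\Gamma(\m_{\boldsymbol\lambda})$.
\end{proposition}

\begin{proof}
The first statement follows by the induction used in Lemma~\ref{lem:rows}. The others then follow from Theorems~\ref{thmB} and \ref{thmC}.
\end{proof}

\end{document}
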